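\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nm}{Nm}

\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmBp}{Theorem B$'$}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title[Integral Hasse principle via factorization]{The integral Hasse principle for the stacky curves $x^2+By^2=Cz^n$ via factorization of ideals}
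\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, using only ideals of quadratic orders, of the criterion of Duque-Rosero, Keyes, Kobin, Roy, Sankar and Wang for integral points on the stacky curves attached to $x^2+By^2=Cz^n$ with $n$ odd. We then carry out their reduction for general coefficients in one step, and obtain a single class group test with no coprimality or congruence hypotheses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A conic over $\Q$ with a point over every completion has a rational point. For stacky curves the natural question concerns integral points, and the answer can be negative even when the coarse space is a conic.

\begin{definition}
A stacky curve over $\Z$ \emph{fails the integral Hasse principle} if it has a real point and a $\Z_p$-point for every prime $p$, but no $\Z$-point.
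\end{definition}

Bhargava and Poonen \cite{BP} found such a failure in genus $1/2$. Santens \cite{Santens} proved that finite descent accounts for every failure on a tame stacky curve of genus less than $1$. An explicit family of test cases comes from the generalized Fermat equation
\begin{equation}\label{eq:main}
x^2+By^2=Cz^n,\qquad n=2m+1\ge 3,\quad B,C\in\Z\smallsetminus\{0\}.
\end{equation}
Its \emph{primitive} solutions, those with $\gcd(x,y,z)=1$, give the integral points of a stacky curve $\Y_{B,C}$. Darmon and Granville \cite[Prop.~8.1]{DG} decided their existence by means of a class group, under restrictions on $B$ and $C$ that make $\Z[\sqrt{-B}]$ a maximal order. Duque-Rosero, Keyes, Kobin, Roy, Sankar and Wang \cite{DKKRSW} extended this to nonmaximal orders and related it to a set of admissible twists. The purpose of this article is to give a short proof of their theorem.

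Write $B=f^2B_0$ with $f>0$ and $B_0$ squarefree. If $B_0=-1$ then $(f,1,0)$ is a primitive solution, so we assume $B_0\neq-1$. Put
\[
K=\Q(\sqrt{-B_0}),\qquad \Lambda=\Z[\sqrt{-B}],\qquad
\OO=\begin{cases}\Z+f\OO_K&\text{if }B_0\equiv7\pmod 8,\\ \Lambda&\text{otherwise.}\end{cases}
\]
The localization $R_K$ of $\OO_K$ and the set $A_{B,C}\subseteq H^1(R_K,\mu_n)$ of admissible twists are those of \cite{DKKRSW}. We recall them in Section~\ref{sec:twists}.

\begin{thmA}[{\cite[Thms.~A and 5.2]{DKKRSW}}]
Suppose that $\gcd(f,C)=1$, and that $C$ is odd if $B_0\equiv3\pmod4$. Then $A_{B,C}$ is finite and explicitly computable, and the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] Equation \eqref{eq:main} has a primitive solution for which $x+y\sqrt{-B}$ is divisible in $\OO_K$ by no prime number.
\item[\textup{(i$'$)}] For every integer $M\neq0$ there is a solution as in \textup{(i)} with $\gcd(z,M)=1$.
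\item[\textup{(ii)}] No inert prime and no square of a ramified prime divides $C$, and $A_{B,C}\neq\emptyset$.
\item[\textup{(iii)}] One can write $C\OO_K=\fj\,\bar\fj\,\fr^2$, where $\fj$ is a product of split primes and is coprime to $\bar\fj$, where $\fr$ is a product of distinct ramified primes, and where $[\fj\cap\OO]\in n\Cl(\OO)$.
\end{enumerate}
\end{thmA}

The word ``distinct'' in (iii) is implicit in \cite{DKKRSW}, whose proof constructs a squarefree $\fr$. It cannot be omitted, as $(B,C)=(1,4)$ shows.

For general coefficients, \cite[Thm.~B]{DKKRSW} reduces the problem to finitely many curves $\Y_{B',C'}$ with divisibility conditions, through a recursion called the cascade. We prove that result in closed form.

\begin{thmB}
Let $B,C$ be arbitrary. For positive integers $g,h$ with $g^2\mid C$ and $h\mid f$, let $w$ be the least positive integer with $(gh)^2\mid Cw^n$, and put
\[
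B'=B/h^2,\qquad C'=Cw^n/(gh)^2 .
\]
Let $S_{g,h}\subseteq\Y_{B',C'}(\Z)$ be defined by $\gcd(x,fy/h)=\gcd(y,h)=\gcd(wz,g)=1$. Then $(x,y,z)\mapsto(ghx,gy,wz)$ gives a bijection $\coprod_{g,h}S_{g,h}\to\Y_{B,C}(\Z)$.
\end{thmB}

Theorem A does not detect the condition $\gcd(y,h)=1$, which needs a separate analysis in \cite[\S6.3]{DKKRSW}. Our last result bypasses this condition. It is a finite test, since $\Lambda$ has finitely many ideals of each index.

\begin{thmBp}
Let $B,C$ be arbitrary, with $-B$ not a square. Then $\Y_{B,C}(\Z)\ne\emptyset$ if and only if there are a positive divisor $w$ of $2f$ and an invertible ideal $\fa\subseteq\Lambda$ such that
\[
[\Lambda:\fa]=|C|w^n,\qquad \fa\not\subseteq p\Lambda\ \text{ for all primes }p\mid w,\qquad [\fa]\in n\Cl(\Lambda).
\]
\end{thmBp}

\subsection{Approach via factorization}

The proof of Theorem A in \cite{DKKRSW} builds an auxiliary stacky curve, a $\mu_n$-torsor over it and the twists of that torsor. It applies \'etale descent to attach a twist to a point, and reaches $\Cl(\OO)$ through a diagram of four exact sequences. The return to integral points is divided according to $B_0$ modulo $8$ and uses the class number formula for orders. We replace these steps with two observations.

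First, the twist can be written down. If $u=x+y\sqrt{-B}$ is as in (i), then $u\OO_K=\fj\fr\fz^n$ for some ideal $\fz$. If $\gamma$ generates $\fz R_K$, then $C^mu/\gamma^n$ is admissible, as one reads off from its factorization.

Second, because $n$ is odd, a class is divisible by $n$ as soon as its double is. Squaring turns $\fr$ into a rational integer, and it carries the relevant elements of $\OO$ into $\Lambda$. So one squaring handles both the ramified primes and the difference between the two orders.

Several ingredients come from earlier work. Factoring $u\OO_K$, and conversely choosing $\fz$ to make $\fj\fr\fz^n$ principal, is the classical method behind \cite[Prop.~8.1]{DG}. The choice of $\fz$ prime to $2BCM$ is as in \cite[\S5.1]{DKKRSW}. The relation between the twist and $C^mu$ appears, up to inversion, in \cite[\S4.4]{DKKRSW}. There it is a consequence of descent, and here it serves as a definition. The substitution in Theorem B is a composite of the substitutions in the cascade.

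\subsection{Structure of the paper}

Sections~\ref{sec:prelim} and~\ref{sec:twists} contain standard facts and definitions. Theorem A is proved in Section~\ref{sec:main}. Theorems B and B$'$, which are not needed for it, are proved in Section~\ref{sec:general}. We do not revisit the local and statistical results of \cite{DKKRSW}. Nor do we reprove their $2$-adic variant of Theorem A \cite[Thm.~5.3]{DKKRSW}, since Theorem B$'$ decides the existence of integral points for those coefficients too.

\section{Preliminaries}\label{sec:prelim}

\subsection{Integral points}

The stack $\Y_{B,C}$ is the quotient of the surface \eqref{eq:main}, with $x=y=z=0$ removed, by $\mathbb{G}_m$ acting with weights $(n,n,2)$. Since $\Z$ is a principal ideal domain, the isomorphism classes in $\Y_{B,C}(\Z)$ are the primitive solutions modulo $(x,y,z)\sim(-x,-y,z)$. We use nothing else about stacks.

\subsection{Quadratic orders}

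Ideals are nonzero, and are integral unless called fractional. The order of conductor $c$ in $K$ is $\OO_c=\Z+c\OO_K$. The conductor of $\Lambda$ is
\[
F=\begin{cases}2f&\text{if }B_0\equiv3\pmod4,\\ f&\text{otherwise,}\end{cases}
\]
so the hypothesis of Theorem A says exactly that $\gcd(F,C)=1$. We have $\Lambda\subseteq\OO$. If the two orders differ, then $B_0\equiv7\pmod 8$, $F$ is even and $\Lambda=\Z+2\OO$.

We use two textbook facts; see \cite[\S7]{Cox} for imaginary fields, and \cite[\S I.12]{Neukirch} and \cite[\S3]{LD} for general orders. First, $\fa\mapsto\fa\cap\OO_c$ is a multiplicative, norm-preserving bijection from the ideals of $\OO_K$ prime to $c$ to the ideals of $\OO_c$ prime to $c$. Its inverse is extension of ideals, and all these ideals are invertible. Second, every class in $\Cl(\OO_c)$ contains an ideal prime to any given integer $N\ne0$.\footnote{If $\fb$ is invertible, then $\fb^{-1}/N\fb^{-1}$ is an invertible module over the finite ring $\OO_c/N\OO_c$. It is therefore generated by the image of some nonzero $\beta\in\fb^{-1}$, and $\beta\fb$ is prime to $N$.}

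By the first fact, $[\fa]_{\OO_c}:=[\fa\cap\OO_c]$ extends to a homomorphism on the fractional $\OO_K$-ideals prime to $c$. It has the following properties.
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} An ideal $\fa\subseteq\OO_K$ prime to $c$ has $[\fa]_{\OO_c}=0$ if and only if it has a generator in $\OO_c$.
\item\label{O2} For any $N\neq0$, every class in $\Cl(\OO_c)$ equals $[\fz]_{\OO_c}$ for some primitive ideal $\fz\subseteq\OO_K$ prime to $cN$.
\end{enumerate}
Here an ideal of $\OO_K$ is \emph{primitive} if no prime number divides it. To get primitivity in \ref{O2}, divide an ideal in the class by the largest integer dividing it. By \ref{O1} the class is unchanged.

\subsection{Primitive ideals}

A \emph{splitting} of $C$ is a pair of ideals $(\fj,\fr)$ with $C\OO_K=\fj\,\bar\fj\,\fr^2$, where $\fj$ is a product of split primes and is coprime to $\bar\fj$, and $\fr$ is a product of distinct ramified primes. A splitting exists exactly when no inert prime and no square of a ramified prime divides $C$. In that case each choice of one prime $\fp$ above every split $p\mid C$ gives a splitting, with $\fj=\prod\fp^{v_p(C)}$.

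\begin{lemma}\label{lem:primitive}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The primitive ideals of norm $|C|$ are the products $\fj\fr$, where $(\fj,\fr)$ is a splitting of $C$.
\item A primitive ideal of norm $|Cz^n|$ equals $\fj\fr\fz^n$ for a splitting $(\fj,\fr)$ of $C$ and an ideal $\fz$.
\item If $u\in\Lambda$ and $u\OO_K$ is primitive, then $u$ is prime to $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
An ideal is primitive exactly when its factorization contains no inert prime, no square of a ramified prime and no conjugate pair of split primes. So a primitive ideal of norm $k$ has the form $\prod_{p\mid k}\fp^{v_p(k)}$, with a single prime $\fp$, of norm $p$, above each $p$. For $k=|C|$, separating the split primes from the ramified ones gives (a). For $k=|Cz^n|$, taking $\fz=\prod\fp^{v_p(z)}$ gives (b).

For (c), write $u\equiv a\pmod{F\OO_K}$ with $a\in\Z$. If a prime above some $p\mid F$ divides $u$, then $p\mid a$, and hence $u\in p\OO_K$.
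\end{proof}

\section{Admissible twists}\label{sec:twists}

In this section and the next we assume $\gcd(F,C)=1$, and $c$ denotes the conductor of $\OO$, a divisor of $F$. Fix a finite set $\mathcal S$ of primes of $K$ that contains those dividing $2nCf$ and generates $\Cl(\OO_K)$. The ring $R_K$ of $\mathcal S$-integers is a principal ideal domain. Kummer theory therefore gives $H^1(R_K,\mu_n)=R_K^\times/(R_K^\times)^n$, and this group is finite by the unit theorem.

\begin{definition}[{\cite[\S4.2]{DKKRSW}}]
The set $A_{B,C}$ consists of the classes of those $d\in R_K^\times$ that satisfy two conditions.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The primes above each split $p\mid C$ can be labelled $\fp,\bar\fp$ so that
\[
v_\fp(d)\equiv(m+1)v_p(C),\qquad v_{\bar\fp}(d)\equiv m\,v_p(C)\pmod n,
\]
and $v_\fq(d)\equiv0\pmod n$ for every other prime $\fq$.
\item\label{A2} $d\OO_K=\alpha\gamma^n\OO_K$ for some $\gamma\in K^\times$ and some $\alpha\in\OO$ prime to $c$.
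\end{enumerate}
\end{definition}

In \cite{DKKRSW} the second condition asks that $d\OO_K$ come, up to $n$th powers of principal ideals, from a principal fractional $\OO$-ideal prime to $c$. Such an ideal is generated by a quotient $\alpha_1/\alpha_2$ of elements of $\OO$ prime to $c$. Since $\alpha_1/\alpha_2=(\alpha_1\alpha_2^{n-1})\alpha_2^{-n}$, that condition is the same as \ref{A2}.

\begin{lemma}\label{lem:computable}
The set $A_{B,C}$ is finite and explicitly computable.
\end{lemma}

\begin{proof}
List $R_K^\times/(R_K^\times)^n$ from generators of the $\mathcal S$-unit group \cite[\S7.4]{Cohen}, and keep the $d$ satisfying \ref{A1}. As $\gcd(c,C)=1$, we can multiply such a $d$ by an $n$th power in $K^\times$ to get $d_0\in\OO_K$ prime to $c$. As $\OO=\Z+c\OO_K$, condition \ref{A2} says that, in the finite group $(\OO_K/c\OO_K)^\times$, the element $d_0$ is the product of a unit of $\OO_K$, a rational integer and an $n$th power. This is a finite check.
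\end{proof}

\section{Main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem A]
The first assertion is Lemma~\ref{lem:computable}, and (i$'$) $\Rightarrow$ (i) is trivial.

\medskip
(i) $\Rightarrow$ (ii). The element $u=x+y\sqrt{-B}$ generates a primitive ideal of norm $|Cz^n|$. By Lemma~\ref{lem:primitive}(b), $u\OO_K=\fj\fr\fz^n$ for a splitting $(\fj,\fr)$. The existence of a splitting gives the conditions on $C$. Let $\gamma$ generate $\fz R_K$, and put
\[
d=C^mu/\gamma^n,\qquad\text{so that}\qquad d\OO_K=\fj^{m+1}\,\bar\fj^{\,m}\,(\fr\fz\gamma^{-1})^n .
\]
This ideal is supported on $\mathcal S$, so $d\in R_K^\times$, and its shape gives \ref{A1}. Condition \ref{A2} holds with $\alpha=C^mu$, which lies in $\Lambda\subseteq\OO$ and is prime to $F$ by Lemma~\ref{lem:primitive}(c).

\medskip
(ii) $\Rightarrow$ (iii). Let $d$ be admissible. By the conditions on $C$, the labelling in \ref{A1} defines a splitting $(\fj,\fr)$, and $d\OO_K=\fj^{m+1}\,\bar\fj^{\,m}\,\fb^n$ for a fractional ideal $\fb$. Comparing with \ref{A2} gives
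\[
\Nm(\fj)^m\,\fj=\alpha\,(\gamma\fb^{-1})^n .
\]
Since $\fj$ and $\alpha$ are prime to $c$, so is $\gamma\fb^{-1}$. By \ref{O1}, $[\fj]_\OO=n[\gamma\fb^{-1}]_\OO$.

\medskip
(iii) $\Rightarrow$ (i$'$). By \ref{O2} and \ref{O1} there is an ideal $\fa$ prime to $F$ with $\fj\fa^n=\alpha\OO_K$ for some $\alpha\in\OO$. We claim that $\alpha^2\in\Lambda$. This needs proof only if $\OO\ne\Lambda$. Then $F$ is even, so $\Nm(\alpha)$ is odd. Write $\alpha=(t+s\sqrt{-B_0})/2$ with $s\equiv t\pmod 2$. Since $4\Nm(\alpha)\equiv t^2-s^2\pmod 8$, the trace $t$ must be even, and so
\[
\alpha^2=t\alpha-\Nm(\alpha)\in\Z+2\OO=\Lambda .
\]
Thus $(\fj\fr\fa^n)^2$ has the generator $\Nm(\fr)\alpha^2\in\Lambda$, and $2[\fj\fr]_\Lambda\in n\Cl(\Lambda)$. As $n$ is odd, $[\fj\fr]_\Lambda\in n\Cl(\Lambda)$.

Now \ref{O2} and \ref{O1}, applied to $\Lambda$, give a primitive ideal $\fz$ prime to $2BCM$ and integers $x,y$ with
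\[
\fj\fr\fz^n=(x+y\sqrt{-B})\OO_K .
\]
No ramified prime divides $\fz$, so $\fz^n$ is primitive. The primitive ideals $\fj\fr$ and $\fz^n$ have coprime norms, so their product is primitive. In particular $\gcd(x,y)=1$. Taking norms gives $x^2+By^2=\pm C\Nm(\fz)^n=Cz^n$ with $z=\pm\Nm(\fz)$, and $z$ is prime to $M$.
\end{proof}

\begin{remark}
It is also asserted in \cite[Thm.~5.2]{DKKRSW} that (i) fails when $B_0\equiv3\pmod4$ and $C$ is even. This follows from Lemma~\ref{lem:primitive}(c), since $F$ and $\Nm(u)=Cz^n$ would both be even.
\end{remark}

\begin{example}
The equation $x^2+29y^2=19z^3$ has the solution $(22,-1,3)$. The ideal $\fz$ lies above $3$, so it belongs to $\mathcal S$ and we may take $\gamma=1$. Then $d=19u=418-19\sqrt{-29}$. This is the first entry in the list of admissible twists given in \cite[\S5.1]{DKKRSW}.
\end{example}

\section{General coefficients}\label{sec:general}

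From now on we drop the assumption $\gcd(F,C)=1$.

\subsection{The cascade in one step}

\begin{proof}[Proof of Theorem B]
If $(x,y,z)\in S_{g,h}$, then $(X,Y,Z)=(ghx,gy,wz)$ solves \eqref{eq:main}. The divisibility conditions give
\begin{equation}\label{eq:gh}
g=\gcd(X,Y),\qquad h=\gcd(X/g,f),
\end{equation}
and $\gcd(g,Z)=1$. So $(X,Y,Z)$ is primitive, and it determines $g$, $h$ and $(x,y,z)$.

Conversely, given a primitive solution $(X,Y,Z)$, define $g$ and $h$ by \eqref{eq:gh}. Then $(gh)^2$ divides $X^2+BY^2=CZ^n$, and $\gcd(g,Z)=1$. Hence $g^2\mid C$, and comparing valuations gives $w\mid Z$. The triple $(x,y,z)=(X/gh,\,Y/g,\,Z/w)$ satisfies $x^2+B'y^2=C'z^n$. By \eqref{eq:gh} we have $\gcd(hx,y)=\gcd(x,f/h)=1$, so the triple lies in $S_{g,h}$.
\end{proof}

\begin{remark}
For a point of $S_{g,h}$, put $u=x+y\sqrt{-B'}=x+(fy/h)\sqrt{-B_0}$. Its two coefficients are coprime, so $u$ is divisible in $\OO_K$ neither by an odd prime nor by $4$. It is divisible by $2$ only if $B_0\equiv3\pmod4$ and $x$ is odd. So, as in \cite{DKKRSW}, the reduction ends at points of type (i) or of the $2$-adic variant considered there.
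\end{remark}

\subsection{A single class group test}

Put $\Lambda_p=\Lambda\otimes\Z_p$. A fractional $\Lambda$-ideal $\fa$ is determined by its completions $\fa_p$. These may be prescribed freely, provided almost all equal $\Lambda_p$, and $\fa$ is invertible exactly when all are principal (see \cite[\S I.12]{Neukirch} and \cite[\S\S9.4--9.5]{Voight}). Observe that a solution of \eqref{eq:main} is primitive if and only if $x+y\sqrt{-B}\notin p\Lambda$ for all $p\mid z$.

\begin{proof}[Proof of Theorem B$'$]
Suppose that $w$ and $\fa$ are given. By \ref{O2} there is a primitive ideal $\fz\subseteq\OO_K$ prime to $2BC$ with $\fa(\fz\cap\Lambda)^n=u\Lambda$ for some $u=x+y\sqrt{-B}\in\Lambda$. Taking norms gives a solution with $z=\pm w\Nm(\fz)$. If $p\mid w$, then $u\Lambda_p=\fa_p\not\subseteq p\Lambda_p$. If $p\mid\Nm(\fz)$, then $u\OO_K$ agrees above $p$ with the primitive ideal $\fz^n$. So the solution is primitive.

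Conversely, let $(x,y,z)$ be a primitive solution. Then $z\neq0$, since $-B$ is not a square. Put $u=x+y\sqrt{-B}$ and $w=\gcd(z,2f)$. We will divide $u\Lambda$ by the $n$th power of a fractional ideal of norm $|z|/w$.

Let $p\mid z/w$, and put $k=v_p(z/w)$ and $t=v_p(w)=v_p(2f)$. Primitivity gives $p\nmid y$, so
\[
v_p\big((x/y)^2+B\big)=v_p(Cz^n)\ge3t+3>v_p(4B).
\]
In particular $v_p(4B)=2v_p(2x/y)$, and Hensel's lemma gives $\beta\in\Z_p$ with $\beta^2=-B$. Then $p\nmid B_0$, so $v_p(2\beta)=t$. Sending $\sqrt{-B}$ to $(\beta,-\beta)$ identifies $K\otimes\Q_p$ with $\Q_p^2$, and gives
\[
\Lambda_p=\{(a,b)\in\Z_p^2: a\equiv b \bmod p^t\}.
\]
Write $u=(a,b)$. We have $v_p(a-b)=v_p(2\beta y)=t$ and $v_p(ab)>2t$. So one coordinate has valuation greater than $t$, and the other has valuation exactly $t$. Choose the sign of $\beta$ so that $v_p(b)=t$, and put $\zeta_p=(p^k,1)$. Then
\[
u\zeta_p^{-n}=(a',b),\qquad v_p(a')=v_p(Cz^n)-t-nk=v_p(C)+(n-1)t .
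\]
Both coordinates are divisible by $p^t$, so $u\zeta_p^{-n}\in\Lambda_p$. If $p\mid w$, then $t>0$ and $v_p(a')>t$. In that case $v_p(a'-b)=t$, so $u\zeta_p^{-n}\notin p\Lambda_p$.

Let $\fb$ be the invertible fractional ideal with $\fb_p=\zeta_p\Lambda_p$ for $p\mid z/w$ and $\fb_p=\Lambda_p$ otherwise. Then $\fa=u\fb^{-n}$ is an invertible ideal of $\Lambda$ of index $|C|w^n$, and $[\fa]\in n\Cl(\Lambda)$. Finally, let $p\mid w$. If $p\mid z/w$, we have just seen that $\fa\not\subseteq p\Lambda$. Otherwise $\fa_p=u\Lambda_p$, and the same conclusion follows from primitivity.
\end{proof}

\begin{example}
Consider $x^2+243y^2=93z^3$, treated by the cascade in \cite[\S6.2]{DKKRSW}. The nine classes of $\Lambda$ correspond to the reduced forms
\[
(1,0,243),\quad(4,\pm2,61),\quad(7,\pm6,36),\quad(9,\pm6,28),\quad(13,\pm4,19).
\]
As $7^3=10^2+243$ and $13^3=35^2+243\cdot2^2$, at least four classes have order $3$, so $3\Cl(\Lambda)=0$. The ideal in Theorem B$'$ must then be principal. Hence, if there is a primitive solution, there is one with $z\mid18$.

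There is none with $z=1$ or $2$. If $3\mid z$, then $9\mid x$ and $3\nmid y$, and $(x/9)^2+3y^2=31(z/3)^3$. Primitivity now rules out $9\mid z$ by reduction modulo $9$, and $2\mid z$ by reduction modulo $8$. For $z=3$ the only solutions have $y=\pm3$. Therefore $\Y_{243,93}(\Z)=\emptyset$.
\end{example}

\end{document}
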